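\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Existential closedness for the universal elliptic curve]{Existential closedness for powers of the universal elliptic curve}
\author{Claude}
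\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solvability of algebraic equations in $\tau,z_1,\dots,z_n$, modular functions of $\tau$, and elliptic functions of the $z_i$ with periods $1$ and $\tau$. This is the existential closedness problem for the $n$-th fibred power of the universal elliptic curve. We prove that a free and broad variety has a Zariski dense set of solutions, provided that its fibres over quotients of minimal dimension are additively free. This settles the problem for all perfectly broad varieties, in every dimension, and shows that a single free equation in one unknown is always solvable. The proof combines a degeneration of the Betti map near the real axis with Ax--Schanuel and equidistribution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $\ell\geq 3$. Let $\Gamma\subseteq\SL_2(\Z)$ be the principal congruence subgroup of level $\ell$, let $Y=\Gamma\backslash\HH$, and let $\E\to Y$ be the universal elliptic curve. We write $\E^n$ for its $n$-th fibred power, with $\E^0=Y$. The uniformization
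\[
\pi:\HH\times\C^n\to\E^n
\]
sends $(\tau,z)$ to the class of $z$ in $E_\tau^n$, where $E_\tau=\C/(\Z+\tau\Z)$. The function field of $\E^n$ is finite over the field generated by $j(\tau)$ and the normalized Weierstrass functions $(g_2g_3/\Delta)(\tau)\,\wp(z_i;\tau)$. Solving algebraic equations in these functions and their arguments therefore amounts to intersecting the graph of $\pi$ with a subvariety of $\A^{1+n}\times\E^n$. All varieties are over $\C$.

We write points of $\A^{1+n}\times\E^n$ as $(\tau,z,w)$, and $\lambda$ for the image of $w$ in $Y$. A \emph{lattice} will always be a saturated subgroup $\Lambda\subseteq\Z^n$; it is \emph{proper} if $\Lambda\ne\Z^n$. After choosing a basis $m_1,\dots,m_r$ of $\Lambda$, we put $z_\Lambda=(m_i\cdot z)_i\in\C^r$ and $w_\Lambda=(m_i\cdot w)_i\in\E^r$. In particular $w_0=\lambda$. For a subvariety $V$, we denote by $V_\Lambda$ the Zariski closure of its image under $(\tau,z_\Lambda,w_\Lambda)$.

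\begin{defn}
An irreducible subvariety $V\subseteq\A^{1+n}\times\E^n$ is
\begin{enumerate}
\item[(i)] \emph{broad} if $\dim V_\Lambda\geq\rk\Lambda+1$ for every lattice $\Lambda$, and \emph{perfectly broad} if in addition the inequality is strict for every proper lattice;
\item[(ii)] \emph{free} if $\tau$ and $\lambda$ are non-constant on $V$, the functions $1,\tau,z_1,\dots,z_n$ on $V$ are linearly independent over $\Q$, and no relation $m\cdot w=0$ with $m\in\Z^n\setminus\{0\}$ holds on $V$;
\item[(iii)] \emph{relatively free} if, whenever $\dim V_\Lambda=\rk\Lambda+1$, the function $m\cdot z$ is transcendental over $\C(V_\Lambda)$ for every $m\in\Z^n\setminus\Lambda$.
\end{enumerate}
\end{defn}

The main result is the following.

\begin{thm}\label{thm:main}
Let $V\subseteq\A^{1+n}\times\E^n$ be broad, free, and relatively free. Then the intersection of $V$ with the graph of $\pi$ is Zariski dense in $V$. Its Euclidean closure contains every point of $V$ at which $\tau$ is real.
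\end{thm}

Relative freeness is vacuous for perfectly broad varieties, so we obtain a complete answer for them.

\begin{coro}\label{cor:perfect}
Every free and perfectly broad subvariety of $\A^{1+n}\times\E^n$ meets the graph of $\pi$ in a Zariski dense set.
\end{coro}

By analogy with the conjectures recalled below, one expects Zariski density for all free and broad varieties. We do not prove this. Relative freeness excludes systems which evaluate an elliptic function at a point already determined by a subsystem with isolated solutions. For instance, we say nothing about algebraic relations satisfied by the values $\wp(\tau^2;\tau)$ at the solutions of $j(\tau)=\tau$.

\subsection{Existential closedness}

Zilber \cite{Zil05} conjectured that dimension and freeness conditions of this kind force a subvariety of $\mathbb{G}_a^n\times\mathbb{G}_m^n$ to meet the graph of the exponential. Bays and Kirby \cite{BK18} developed the framework for abelian varieties as well. Our perfectly broad varieties of dimension $n+1$ correspond to their perfectly rotund varieties, which describe the systems that cannot be split into smaller ones. Known cases of these conjectures include varieties dominating the additive factor \cite{BM17,AKM23}, products with a linear additive factor \cite{Gal23,Gal24}, and, for tori, varieties whose additive projection is a curve \cite{MM24}.

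For the $j$-function, the dominant case is due to Eterovi\'c and Herrero \cite{EH21}. Aslanyan \cite{Asl26} has recently proved the full conjecture for $j$ on $\C\setminus\R$. Eterovi\'c and Zhao \cite{EZ25} stated the conjecture for pure Shimura varieties and proved it for dominant varieties. They also treated products with a totally geodesic factor.

For mixed Shimura varieties, of which $\E^n$ is the basic example, the closest earlier result that we know is in \cite[Section 4]{EZ25}. It combines the dominant case for the base with that of \cite{AKM23} for the fibres. Theorem \ref{thm:main} requires no dominance, no product structure, and no linearity.

\subsection{Strategy of the proof}

As in \cite{EH21,EZ25,Asl26}, we use the modular group to look for solutions near the real axis. There the period lattice has small covolume, and in Betti coordinates (see \cite{ACZ20}) the equations become
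\[
cA-B\in\Z^{2n},
\]
where $c$ is a large integer, $A$ describes $z$, and $B$ describes $w$. Suppose that moving along the fibres of $A$ changes $B$ in all directions transverse to the image of $A$. Then the image of $cA-B$ contains a tube of fixed width, and equidistribution yields a lattice point in it. This way of finding solutions is due to Gallinaro \cite{Gal24}; a uniform version for tori is in \cite{DG25}.

The main difficulty is that the transversality can fail at every point of $V$. This may happen when some arguments $z_i$ are themselves values of elliptic functions. We then solve a subsystem first, by induction, and study the limit of the tangent spaces of its solution sets as $c\to\infty$. We call the subsystem \emph{admissible} if this limit acquires no new direction along which $A$ is constant. For a maximal admissible subsystem, Ax's theorem shows that the remaining equations are transverse. The construction is a rational counterpart of Wong's sequences for matrix pencils \cite{Won74}. If no subsystem is admissible, Gao's mixed Ax--Schanuel theorem shows that the whole system is transverse. A monodromy argument supplies the density needed in the first case, and an approximation lemma for $\Gamma$ supplies it in the second.

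\subsection{Applications}

The first application concerns the image under $\pi$ of an arbitrary algebraic variety. For $W\subseteq\E^n$, let $W_\Lambda$ be the Zariski closure of its image under $w\mapsto w_\Lambda$.

\begin{thm}\label{thm:split}
Let $X\subseteq\A^{1+n}$ be an irreducible subvariety on which $\tau$ is non-constant and which lies in no affine hyperplane defined over $\Q$. Let $W\subseteq\E^n$ be an irreducible subvariety of positive dimension on which no relation $m\cdot w=0$ with $m\ne0$ holds, and such that
\[
\dim W_\Lambda=\min\{\dim W,\rk\Lambda+1\}
\]
for every lattice $\Lambda$. If $\dim X+\dim W\geq n+1$, then $W\cap\pi(X\cap(\HH\times\C^n))$ is dense in $W$ for the Euclidean topology.
\end{thm}

The second is the analogue of the theorem of Mantova and Masser \cite{MM24} on one equation in one unknown. It does not assume relative freeness.

\begin{thm}\label{thm:curve}
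Let $C\subseteq\A^{1+n}$ be an irreducible curve. Every free irreducible hypersurface of $C\times\E^n$ contains infinitely many points of the graph of $\pi$.
\end{thm}

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the transcendence input and the coordinates used near the real axis. Section \ref{sec:limit} proves the transversality statements. Theorem \ref{thm:main} is proved in Section \ref{sec:equi}, and Theorems \ref{thm:split} and \ref{thm:curve} are deduced in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

The subscript $\Lambda$ denotes the image under $v\mapsto(m_i\cdot v)_i$ also for subspaces, for vector-valued maps, and componentwise for pairs of vectors. We write $\Lambda^\perp\subseteq\C^n$ for the kernel of this map.

\subsection{Ax--Schanuel}

\begin{thm}[\cite{Ax72}, \cite{Gao20}]\label{thm:AS}
Let $Z\subseteq\HH\times\C^r$ be a connected, locally closed complex submanifold, with coordinates $(\sigma,u)$. Let $t$ be the dimension of the Zariski closure in $\A^{1+r}\times\E^r$ of the graph of $\pi|_Z$.
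\begin{enumerate}
\item[(a)] If $\sigma$ is constant on $Z$, then $t\geq\dim Z+\dim J$, where $J$ is the smallest abelian subvariety of $E_\sigma^r$ with a translate containing $\pi(Z)$.
\item[(b)] If $\sigma$ is non-constant and no relation $m\cdot w=0$ with $m\neq0$ holds on $\pi(Z)$, then $t\geq\dim Z+r+1$.
\end{enumerate}
\end{thm}

Both parts are instances of Gao's inequality for mixed Shimura varieties of Kuga type. Indeed, the bi-algebraic subvarieties of $\E^r$ are the translates of abelian subvarieties in the fibres and the components of the subvarieties defined by relations $m\cdot w=0$.

In the next lemma, \emph{general} means outside a countable union of proper subvarieties.

\begin{lem}\label{lem:quotient}
Let $E=E_\sigma$ have no complex multiplication, let $W\subseteq E^s$ be an irreducible subvariety, and let $L\subseteq\C^s$ be a linear subspace. Suppose that $T_wW+L\ne\C^s$ for general $w\in W$. Then there is a non-zero lattice $M\subseteq\Z^s$ such that, for general $w$,
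\[
(T_wW)_M\cap L_M=0\qquad\text{and}\qquad\dim(T_wW)_M+\dim L_M<\rk M.
\]
\end{lem}

\begin{proof}
Choose $M$ of minimal rank such that $(T_wW+L)_M\neq\C^{\rk M}$ for general $w$. Replacing $W$ and $L$ by their images, we may assume $M=\Z^s$. We must show that $\delta=\dim(T_wW\cap L)$ vanishes at a general point $w$.

Suppose $\delta>0$. Near $w$, the logarithm $W\to\C^s/L$ has constant rank, so its fibre through $w$ is a manifold of dimension $\delta$. Let $w+J$ be the smallest translate of an abelian subvariety containing a small connected piece of this fibre. The Zariski closure of the piece has dimension at most $\dim(T_wW\cap\Lie J)$, and its logarithm lies in a translate of $L\cap\Lie J$. Theorem \ref{thm:AS}(a) gives
\[
\dim(T_wW\cap\Lie J)+\dim(L\cap\Lie J)\geq\dim J+\delta.
\]
The two spaces on the left meet in dimension at most $\delta$, so they span $\Lie J$. Thus $0\ne\Lie J\subseteq T_wW+L$. As $E$ has no complex multiplication, $\Lie J=M'^\perp$ for a proper lattice $M'$. Then $(T_wW+L)_{M'}\ne\C^{\rk M'}$, contrary to minimality.
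\end{proof}

\subsection{Coordinates near the real axis}\label{ss:charts}

Until the end of Section \ref{sec:equi}, $V$ is as in Theorem \ref{thm:main}, and $\dim V=e+1$. Thus $e\geq n$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with $c>0$ and $\sigma\in\HH$, we have
\begin{equation}\label{eq:modular}
\pi(\gamma\sigma,z)=\pi(\sigma,(c\sigma+d)z),\qquad
\gamma\sigma=\frac ac-\frac1{c^2(\sigma+d/c)}.
\end{equation}

Take a smooth point of $V$ at which $\tau$ is real and is a submersion. Near it, choose holomorphic coordinates $(\tau,q)$, with $q\in\C^e$, and a holomorphic map $(\sigma,u)$ to $\HH\times\C^n$ such that $w=\pi(\sigma,u)$. For real parameters $x,\theta,\eps$, consider the hypersurface
\begin{equation}\label{eq:hyp}
\tau=x-\frac{\eps^2}{\sigma+\theta}.
\end{equation}
For $\eps$ small, the implicit function theorem expresses $\tau$ on it as a real-analytic function of $(x,\theta,\eps^2,q)$, holomorphic in $q$. A \emph{chart} is a small connected open set $\Omega$ of tuples $(x,\theta,\eps,q)$, centred at a tuple with $\eps=0$, on which this function is defined. Each point of $\Omega$ determines a point of $V$, and we regard $\tau,z,\sigma,u$ as functions on $\Omega$.

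Put $\Omega_0=\Omega\cap\{\eps=0\}$. A holomorphic function vanishing on an open piece of $\{\Ima\tau=0\}$ vanishes identically. Hence a proper subvariety of $V$ has nowhere dense preimage in $\Omega_0$.

Define $\iota:\R^n\times\R^n\to\C^n$ by $\iota(v_1,v_2)=v_1+\sigma v_2$, and define real-analytic maps to $\R^{2n}$ by
\[
\iota A=(\sigma+\theta)z,\qquad\iota B=u,\qquad\Phi=\eps^{-1}A-B\quad(\eps\ne0).
\]

\begin{defn}
A point of $\Omega$ is a \emph{$\Lambda$-solution} if $(x,\theta,\eps)=(a/c,d/c,1/c)$ for some $\gamma\in\Gamma$ with $c>0$, and $\Phi_\Lambda$ has integer coordinates. A \emph{solution} is a $\Z^n$-solution.
\end{defn}

By \eqref{eq:modular}, the first condition says that $\tau=\gamma\sigma$. Given this, the second says that $(\tau,z_\Lambda,w_\Lambda)$ lies on the graph of $\pi$.

When applied to a function on $\Omega$, the symbol $d$ denotes the differential with respect to $q$ alone. Put $\alpha=\iota\circ dA$ and $\beta=\iota\circ dB$. The second component of $\iota^{-1}v$ is $\Ima v/\Ima\sigma$, so differentiation gives
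\begin{equation}\label{eq:forms}
\alpha=(\sigma+\theta)\,dz-\frac{\bar\sigma+\theta}{\Ima\sigma}(\Ima z)\,d\sigma,\qquad
\beta=du-\frac{\Ima u}{\Ima\sigma}\,d\sigma.
\end{equation}
At each point these are complex linear maps $\C^e\to\C^n$. They depend on $\eps$ only through $\eps^2$.

\section{Limit tangent spaces and transversality}\label{sec:limit}

We fix a chart $\Omega$. For a lattice $\Lambda$, let $S_\Lambda$ be the Zariski closure of the image of $V$ under $(\tau,z,w_\Lambda)$. Unlike $V_\Lambda$, it retains all the coordinates $z_i$. Broadness and relative freeness give
\begin{equation}\label{eq:excess}
\dim S_\Lambda\geq\rk\Lambda+2\qquad\text{for every proper lattice }\Lambda.
\end{equation}

Call $p\in V$ \emph{general} if the following hold.
\begin{itemize}
\item The point $p$ is smooth, and $\tau$ and all the maps $V\to V_\Lambda$ and $V\to S_\Lambda$ are submersions at $p$ onto smooth points.
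\item The elliptic curve over $\lambda(p)$ has no complex multiplication.
\item The numbers $1,\tau(p),z_1(p),\dots,z_n(p)$ are linearly independent over $\Q$, and $m\cdot w(p)\ne0$ for all $m\neq0$.
\end{itemize}
By freeness, this excludes only a countable union of proper subvarieties.

\subsection{The limit bundles}

Put $K_\Lambda=\ker(d\sigma,dz,du_\Lambda)\subseteq\C^e$. On \eqref{eq:hyp}, $d\sigma=0$ implies $d\tau=0$. So near a general point, $K_\Lambda$ is the tangent bundle to the fibres of $V\to S_\Lambda$, and
\begin{equation}\label{eq:dimK}
\dim K_\Lambda=e+1-\dim S_\Lambda.
\end{equation}
Such a fibre is a subvariety $W$ of $E_\sigma^n$, lying in a translate of the abelian subvariety with Lie algebra $\Lambda^\perp$. The map $\alpha$ vanishes on $K_\Lambda$, and $\beta$ maps $K_\Lambda$ isomorphically onto $T_wW\subseteq\Lambda^\perp$.

\begin{lem}\label{lem:bundle}
Near each point of a dense open subset of $\Omega_0$, the spaces
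\[
\ker d\Phi_\Lambda=\ker(\alpha_\Lambda-\eps\beta_\Lambda)\qquad(\eps\ne0)
\]
extend across $\eps=0$ to a real-analytic bundle $T_\Lambda$ of complex subspaces of $\C^e$, of dimension at least $e-\rk\Lambda$.
\end{lem}

\begin{proof}
Let $\rho\leq\rk\Lambda$ be the maximal rank of $\alpha_\Lambda-\eps\beta_\Lambda$. Choose $\rho$ of its rows whose exterior product is not identically zero. Write this product as $\eps^k\omega$, where $\omega$ is real-analytic and not identically zero on $\Omega_0$. Wherever $\omega\neq0$, the form $\omega$ is decomposable, and its kernel is the required bundle.
\end{proof}

Consider the subspaces obtained from $0$, $\C^e$, the $K_\Lambda$ and the $T_\Lambda$ by finitely many sums, intersections, images and preimages. The maps allowed are $\alpha$, $\beta$, the projections $v\mapsto v_\Lambda$, and the forms $v\mapsto(m'-\bar\sigma m)\cdot v$ with $m,m'\in\Z^n$. There are countably many such expressions. By semicontinuity of rank, each defines a real-analytic bundle on a dense open subset of $\Omega_0$.

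We call $o\in\Omega_0$ \emph{generic} if it lies in all these open sets and determines a general point $p\in V$. Generic points are dense, by Baire's theorem. For the rest of this section we fix one, and subspaces are taken at $o$ unless we say otherwise. By continuity, $K_\Lambda\subseteq T_\Lambda\cap\ker\alpha$ near $o$, and $T_{\Lambda'}\subseteq T_\Lambda$ near $o$ if $\Lambda\subseteq\Lambda'$.

\begin{defn}
A lattice $\Lambda$ is \emph{admissible} if it is proper and $T_\Lambda\cap\ker\alpha=K_\Lambda$.
\end{defn}

If $\Lambda$ is admissible, the equality persists on a neighbourhood of $o$ in $\Omega$, again by semicontinuity. Hence $\alpha T_\Lambda$ is a bundle on this neighbourhood, and not only on $\Omega_0$.

\begin{lem}\label{lem:derivative}
Let $\Lambda'$ be a lattice and $\xi\in T_{\Lambda'}\cap\ker\alpha$. Then $\beta_{\Lambda'}\xi\in(\im\alpha)_{\Lambda'}$. If $\Lambda\subseteq\Lambda'$ is admissible, then $\beta_{\Lambda'}\xi\in(\alpha T_\Lambda)_{\Lambda'}$.
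\end{lem}

\begin{proof}
Let only $\eps$ vary, and extend $\xi$ to a real-analytic section $\xi_\eps$ of $T_{\Lambda'}$. Since $\alpha\xi=0$ at $o$, the limit $v=\lim_{\eps\to0}\eps^{-1}\alpha\xi_\eps$ exists. The equation defining $T_{\Lambda'}$ gives $\beta_{\Lambda'}\xi=v_{\Lambda'}$. As $\alpha$ is even in $\eps$, the vector $v$ is the image under $\alpha$ of the derivative of $\xi_\eps$ at $0$. This proves the first assertion. For the second, $\eps^{-1}\alpha\xi_\eps$ lies in the bundle $\alpha T_\Lambda$, and so does its limit.
\end{proof}

\subsection{Maximal admissible lattices}

\begin{prop}\label{prop:maximal}
Let $\Lambda$ be a maximal admissible lattice and put $L=\alpha T_\Lambda$. Then
\[
\{m\in\Z^n\mid m\cdot L=0\}=\Lambda\qquad\text{and}\qquad L+\beta K_\Lambda=\Lambda^\perp.
\]
\end{prop}

\begin{proof}
Put $r=\rk\Lambda$. Since $\alpha_\Lambda=\eps\beta_\Lambda$ on $T_\Lambda$, we have $L\subseteq\Lambda^\perp$. Admissibility gives
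\begin{equation}\label{eq:count}
\dim L+\dim\beta K_\Lambda=\dim T_\Lambda\geq e-r\geq n-r.
\end{equation}
By \eqref{eq:dimK} and \eqref{eq:excess}, it follows that $\dim L\geq\dim S_\Lambda-r-1\geq1$.

We claim that no lattice $\Lambda'$ with $\Lambda\subsetneq\Lambda'\subsetneq\Z^n$ satisfies
\begin{equation}\label{eq:disjoint}
(\beta K_\Lambda)_{\Lambda'}\cap L_{\Lambda'}=0.
\end{equation}
Suppose that one does, and let $\xi\in T_{\Lambda'}\cap\ker\alpha$. Then $\xi\in K_\Lambda$, and $\beta_{\Lambda'}\xi\in L_{\Lambda'}$ by Lemma \ref{lem:derivative}. So $\beta_{\Lambda'}\xi=0$, which means that $\xi\in K_{\Lambda'}$. Thus $\Lambda'$ is admissible, contrary to maximality.

The lattice $\{m\mid m\cdot L=0\}$ contains $\Lambda$ and satisfies \eqref{eq:disjoint}. It is proper because $L\neq0$. Hence it equals $\Lambda$.

Let $W$ be the component through $p$ of the fibre of $V\to S_\Lambda$. We check that $\alpha T_\Lambda$ is constant along $W$ near $p$. We may choose $q=(q',q'')$ so that $(\tau,q')$ are coordinates on $S_\Lambda$. The equation \eqref{eq:hyp} and the forms $\alpha$ and $\beta_\Lambda$ do not involve $q''$. So $\alpha T_\Lambda$ is independent of $q''$ for $\eps\ne0$, and by continuity also for $\eps=0$.

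Suppose now that $L+\beta K_\Lambda\ne\Lambda^\perp$. Identify the translate of an abelian subvariety with Lie algebra $\Lambda^\perp$ that contains $W$ with $E_\sigma^{n-r}$. Since $o$ is generic, the dimensions in Lemma \ref{lem:quotient} are the same at $p$ as at a general point of $W$. That lemma gives a lattice $\Lambda'\supsetneq\Lambda$ satisfying \eqref{eq:disjoint} and
\[
\dim(\beta K_\Lambda)_{\Lambda'}+\dim L_{\Lambda'}<\rk\Lambda'-r.
\]
By \eqref{eq:count}, $\Lambda'$ is proper. This contradicts the claim.
\end{proof}

The first equality says that the image of $L$ is Zariski dense in the abelian subvariety with Lie algebra $\Lambda^\perp$. We will need Euclidean density, which is stronger, because the closure could be a real subtorus that is not complex. The next lemma will rule this out.

\begin{lem}\label{lem:monodromy}
Let $\Lambda$ be a lattice, let $L=\alpha T_\Lambda$, and let $m,m'\in\Z^n$. If $(m'-\bar\sigma m)\cdot L=0$, then $m\cdot L=m'\cdot L=0$.
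\end{lem}

\begin{proof}
Since $o$ is generic, the relation holds on a neighbourhood of $o$ in $\Omega_0$. It suffices to show that $m\cdot L=0$.

Suppose first that $\dim V_0=2$. Fix $x=\tau(p)$. Consider the smooth points of $V$ at which $\tau$ is a submersion with value $x$, and let $U$ be the connected component of this set containing $p$. The morphism $\lambda:U\to Y$ is non-constant, so the image of the fundamental group of $U$ has finite index in $\Gamma$. It therefore contains a translation $\sigma\mapsto\sigma+h$ with $h\ne0$.

The functions $\sigma$ and $u$ continue analytically along the universal cover $\widetilde U$. So do the hypersurfaces \eqref{eq:hyp} and the forms \eqref{eq:forms}, as germs at $\eps=0$, for every real $\theta$. The exterior product in the proof of Lemma \ref{lem:bundle} remains divisible by $\eps^k$. Its leading coefficient $\omega$ is thus a real-analytic family of forms on the connected manifold $\R\times\widetilde U$. By the identity theorem,
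\[
\bigl((m'-\bar\sigma m)\cdot\alpha\bigr)\wedge\omega=0\qquad\text{on }\R\times\widetilde U.
\]
Some deck transformation replaces $\sigma$ by $\sigma+h$ and adds a period to $u$. Combine it with $\theta\mapsto\theta-h$. This leaves \eqref{eq:hyp} and \eqref{eq:forms} unchanged, so it fixes $\alpha$ and $\omega$. Subtracting the transformed identity from the original one gives $h(m\cdot\alpha)\wedge\omega=0$, as required.

Suppose next that $\dim V_0=1$. Then $\sigma$ is locally a non-constant holomorphic function of $\tau$, and $\tau$ is independent of $q$ on \eqref{eq:hyp}. Hence $\alpha=(\sigma+\theta)\,dz$ and $\beta=du$. A rational relative invariant differential on $\E$ lets us write $du=\kappa(\tau)\eta$, where $\eta$ is a vector of rational $1$-forms along the fibres of $\tau$ and $\kappa$ is a non-zero meromorphic function. Outside a proper subvariety, $\ker(dz_\Lambda-t\eta_\Lambda)$ converges, as $t\to0$ in $\C^\times$, to a subspace defined over $\C(V)$. So on a dense open subset of $\Omega_0$, the space $\alpha T_\Lambda$ is spanned by vectors of rational functions on $V$.

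If $m\cdot L\neq0$, we obtain $g\in\C(V)$ with $g=\bar\sigma$ on a non-empty open subset of $\Omega_0$. Then $g(\tau,q)=\overline{\sigma(\bar\tau)}$ on an open subset of $V$. In particular $g$ is independent of $q$, so it is algebraic over $\C(\tau)$. Therefore $\sigma$ is an algebraic function of $\tau$, as is $\lambda$. This contradicts the transcendence of $\HH\to Y$.
\end{proof}

\subsection{The case without admissible lattices}

\begin{prop}\label{prop:none}
Suppose that $n\geq1$ and that no lattice is admissible. Put $L=\im\alpha$. Then $L=\im dz=\overline L$ and $\Ima z\in L$, near $o$ in $\Omega_0$. Moreover
\[
L+\beta(\ker\alpha)=\C^n.
\]
\end{prop}

\begin{proof}
We work near $o$ in $\Omega_0$. The zero lattice is not admissible and $T_0=\C^e$, so $\ker\alpha$ strictly contains $K_0=\ker\alpha\cap\ker d\sigma$. Thus at each point there is $\xi\in\ker\alpha$ with $d\sigma(\xi)=1$. By \eqref{eq:forms},
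\[
dz(\xi)=\frac{\bar\sigma+\theta}{(\sigma+\theta)\Ima\sigma}\,\Ima z.
\]
The scalar factor is a non-constant function of $\theta$, whereas $z$ and $\sigma$ do not depend on $\theta$. Comparing two values of $\theta$ gives $\Ima z\in dz(\ker d\sigma)$. It follows that
\[
\Ima z\in dz(\ker d\sigma)=\im dz=L.
\]

Fix $x$ and $\theta$. Then $L(q)$ is a holomorphic bundle, and $z(q)-\overline{z(q)}\in L(q)$. A function holomorphic in $(q,\bar q')$ that vanishes for $q'=q$ vanishes identically. Hence $z(q)-\overline{z(q')}\in L(q)$ for all nearby $q,q'$. Differentiating in $\bar q'$ gives $\overline{L(q')}\subseteq L(q)$. So $L$ is independent of $q$ and defined over $\R$.

Suppose that $L+\beta(\ker\alpha)\ne\C^n$. Lemma \ref{lem:quotient}, applied to the fibre of $V\to S_0$ through $p$, gives a lattice $\Lambda$ of rank $r\geq1$ with
\begin{equation}\label{eq:small}
(\beta K_0)_\Lambda\cap L_\Lambda=0,\qquad\dim(\beta K_0)_\Lambda+\dim L_\Lambda\leq r-1.
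\end{equation}
Put $D=\ker\alpha\cap\beta_\Lambda^{-1}(L_\Lambda)$. We claim that $d\sigma$ vanishes on $D$.

Since $L$ is real, $D$ is the kernel of the differential of
\[
q\longmapsto\bigl(A,\ B_\Lambda\bmod(L_\Lambda\cap\R^r)^2\bigr),
\]
where $x,\theta$ are as at $o$ and $\eps=0$. This map has constant rank near $o$, and its level sets have complex tangent spaces, so they are complex manifolds. If the claim fails, the level set through $o$ contains a holomorphic disc through $o$ with coordinate $\sigma$. On this disc $\tau$ is constant and
\[
z=\frac{a_1+\sigma a_2}{\sigma+\theta},\qquad u_\Lambda\in b_1+\sigma b_2+L_\Lambda
\]
for constant vectors $a_i,b_i$. So $(\sigma,z,u_\Lambda)$ has transcendence degree at most $1+\dim L_\Lambda$ on the disc. Adjoining $\lambda$ adds at most $1$. Adjoining $w_\Lambda$ then adds at most the fibre dimension of $S_\Lambda\to S_0$ at the image of $p$, which is $\dim(\beta K_0)_\Lambda$. By \eqref{eq:small} the total is at most $r+1$. But $p$ is general, so Theorem \ref{thm:AS}(b) applies to $(\sigma,u_\Lambda)$ and gives at least $r+2$. This proves the claim.

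Hence $D\subseteq K_0$, and \eqref{eq:small} gives $D=K_\Lambda$. By Lemma \ref{lem:derivative}, $T_\Lambda\cap\ker\alpha\subseteq D$. If $\Lambda$ were proper, it would therefore be admissible. So $\Lambda=\Z^n$ and $D=0$. But then
\[
\dim\bigl(L+\beta(\ker\alpha)\bigr)=\dim L+\dim\ker\alpha=e\geq n,
\]
a contradiction.
\end{proof}

\section{Equidistribution and proof of the main theorem}\label{sec:equi}

Put $\T=\R/\Z$. A \emph{generator} of $\T^s$ is an element whose multiples are dense. The following approximation lemma is related to the equidistribution of lifts of horocycles to spaces of affine lattices, as in \cite{EM04}. We only need density and give a direct proof. It uses Vinogradov's theorem \cite{Vin54} that the prime multiples of an irrational number are equidistributed modulo $1$. By Weyl's criterion, the prime multiples of a generator of a torus are then equidistributed in it.

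\begin{lem}\label{lem:gamma}
Let $s\geq0$, and let $x\in\R$ and $y\in\R^s$ be such that $1,x,y_1,\dots,y_s$ are linearly independent over $\Q$. For all $\theta\in\R$ and $g,g'\in\T^s$, there is a sequence of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ along which
\[
c\to+\infty,\qquad a-cx\to0,\qquad d/c\to\theta,\qquad(cy,dy)\to(g,g')\ \text{ in }\T^{2s}.
\]
\end{lem}

\begin{proof}
Call a sequence in $\SL_2(\Z)$ \emph{good} if $c,d\geq0$, $a-cx\to0$ and $b-dx\to0$. Since $x$ is irrational, $c$ and $d$ then tend to infinity. Right multiplication by a fixed matrix in $\SL_2(\Z)$ with non-negative entries preserves goodness. For $G=\SL_2(\Z)$ or $G=\Gamma$, let $S(G)\subseteq\T^{2s}$ be the set of limits of $(cy,dy)$ along good sequences in $G$. It is closed, and stable under
\[
(g,g')\mapsto(g,g'+\ell g)\qquad\text{and}\qquad(g,g')\mapsto(g+\ell g',g').
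\]
Suppose it contains a point $(g,g')$ with $g$ a generator. Then it contains $\{g\}\times\T^s$, hence $\T^s\times\{g''\}$ for every generator $g''$, hence all of $\T^{2s}$.

Fix a generator $g$ of $\T^s$. There are primes $c\to\infty$ and integers $a$ with $a-cx\to0$ and $cy\to g$. Since $a/c\to x\notin\Z$, eventually $c\nmid a$. Choose $b,d$ with $ad-bc=1$ and $0\leq d<c$. Then
\[
b-dx=\frac dc(a-cx)-\frac1c\to0.
\]
Passing to a subsequence, we conclude that $S(\SL_2(\Z))=\T^{2s}$.

Now take a good sequence whose limit is a generator of $\T^{2s}$. We may assume that it is constant modulo $\ell$. The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ generate $\SL_2(\Z/\ell\Z)$ as a semigroup. So right multiplication by a fixed non-negative matrix moves the sequence into $\Gamma$. Its limit is still a generator, and therefore $S(\Gamma)=\T^{2s}$.

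It remains to arrange the ratio $d/c$. Let $\delta>0$. The case $s=0$, applied to an irrational number near $\theta$, gives $\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)\in\Gamma$ with $c',d'>0$ and with $a'/c'$ and $b'/d'$ within $\delta$ of $\theta$. Put $h=\left(\begin{smallmatrix}d'&b'\\c'&a'\end{smallmatrix}\right)\in\Gamma$. Given any $(g,g')$, take a good sequence in $\Gamma$ with limit $(g,g')h^{-1}$ and multiply it on the right by $h$. The new bottom row is $(cd'+dc',\,cb'+da')$, whose ratio is a weighted mean of $b'/d'$ and $a'/c'$. The new sequence thus has all the required properties, except that $d/c$ is only within $\delta$ of $\theta$. A diagonal argument finishes the proof.
\end{proof}

The next lemma turns transversality and density into solutions. For a lattice $\Lambda$, put $P_\Lambda=(\Lambda^\perp\cap\R^n)^2=\iota^{-1}(\Lambda^\perp)$.

\begin{lem}\label{lem:hit}
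Let $o\in\Omega_0$ and let $\Lambda$ be a lattice. Let $\xi_i$ and $\eta_j$ be finitely many real-analytic vector fields near $o$, tangent to the $q$-directions. Let $Q$ be the real span of the vectors $dA(\xi_i)$ at $o$. Assume the following.
\begin{enumerate}
\item[(i)] All the fields annihilate $\Phi_\Lambda$ for $\eps\ne0$, and $dA(\eta_j)=O(\eps^2)$.
\item[(ii)] At $o$, the vectors $dA(\xi_i)$ and $dB(\eta_j)$ together form a basis of $P_\Lambda$.
\item[(iii)] There are $\Lambda$-solutions $o_k\to o$ such that $\Phi(o_k)$ converges in $\T^{2n}$ to a point in the closure of the image of $Q$.
\end{enumerate}
Then $o$ is a limit of solutions.
\end{lem}

\begin{proof}
Since $\Lambda$ is saturated, $\Phi(o_k)\equiv\varphi_k\pmod{\Z^{2n}}$ for a bounded sequence $\varphi_k\in P_\Lambda$. We may assume $\varphi_k\to\varphi$. As $P_\Lambda$ is rational, (iii) shows that $\varphi$ lies in the closure of $Q+(P_\Lambda\cap\Z^{2n})$.

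For real vectors $s,t$, let $F_s$ and $G_t$ be the time-one flows of $\sum s_i\xi_i$ and $\sum t_j\eta_j$. Let $\eps_k$ be the value of $\eps$ at $o_k$. For $|t|$ small, put
\[
\Psi_k(s,t)=\Phi\bigl(G_tF_{\eps_ks}(o_k)\bigr)-\Phi(o_k).
\]
By (i), $\Psi_k$ takes values in $P_\Lambda$, and $G_t$ changes $\eps_k^{-1}A$ by $O(\eps_k)$. Therefore $\Psi_k$ converges, uniformly for $s$ in bounded sets, to
\[
\Psi(s,t)=\sum_is_i\,dA(\xi_i)(o)-B(G_t(o))+B(o).
\]
Let $\delta>0$ be small. By (ii), $\Psi$ is a local diffeomorphism from $\{|t|<\delta\}$ to $P_\Lambda$. Its image is a neighbourhood of $0$ invariant under translation by $Q$. So there are $(s,t)$ with $|t|<\delta$ and $\nu\in P_\Lambda\cap\Z^{2n}$ such that $\varphi+\Psi(s,t)=\nu$.

By the stability of the Brouwer degree, for large $k$ there are $(s_k,t_k)\to(s,t)$ with $\varphi_k+\Psi_k(s_k,t_k)=\nu$. The flows preserve $x,\theta,\eps$, so the points $G_{t_k}F_{\eps_ks_k}(o_k)$ are solutions. They converge to $G_t(o)$, which tends to $o$ as $\delta\to0$.
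\end{proof}

\begin{prop}\label{prop:limit}
In every chart $\Omega$, every point of $\Omega_0$ is a limit of solutions.
\end{prop}

\begin{proof}
We use induction on $n$. It suffices to treat a generic point $o=(x,\theta,0,q)$; let $p$ be the corresponding point of $V$. If $n=0$, Lemma \ref{lem:gamma} with $s=0$ gives solutions $(a/c,d/c,1/c,q)$ tending to $o$. Let $n\geq1$.

\emph{Case 1: some lattice is admissible.} Let $\Lambda$ be a maximal one, and put $L=\alpha T_\Lambda$. Choose sections $\xi_i$ of $T_\Lambda$ near $o$ such that the $\alpha\xi_i$ form a real basis of $L$ at $o$. By Proposition \ref{prop:maximal}, there are sections $\eta_j$ of $K_\Lambda$ such that the $\beta\eta_j$ complete it to a real basis of $\Lambda^\perp$. Conditions (i) and (ii) of Lemma \ref{lem:hit} hold, with $Q=\iota^{-1}L$.

For $m,m'\in\Z^n$ and $v=(v_1,v_2)\in\R^{2n}$, we have
\[
m\cdot v_1+m'\cdot v_2=\frac{\Ima\bigl((m'-\bar\sigma m)\cdot\iota v\bigr)}{\Ima\sigma}.
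\]
If this form vanishes on $Q$, then $(m'-\bar\sigma m)\cdot L=0$, because $L$ is a complex subspace. Lemma \ref{lem:monodromy} and Proposition \ref{prop:maximal} then give $m,m'\in\Lambda$. By Kronecker's theorem, the image of $Q$ in $\T^{2n}$ is dense in the image of $P_\Lambda$. So any sequence of $\Lambda$-solutions tending to $o$ has a subsequence satisfying (iii).

The variety $V_\Lambda$ is again broad, free, and relatively free, and $\rk\Lambda<n$. Apply the induction hypothesis to it at the image $p'$ of $p$, with the lifts $(\sigma,u_\Lambda)$ and the same $\theta$. We obtain points $p'_k\to p'$ on the graph of $\pi$ and matrices $\gamma_k\in\Gamma$ with
\[
\tau(p_k')=\gamma_k\sigma(p_k'),\qquad(a_k/c_k,d_k/c_k,1/c_k)\to(x,\theta,0),\qquad c_k>0.
\]
As $V\to V_\Lambda$ is a submersion at $p$, these points lift to points $p_k\to p$. The lifts give $\Lambda$-solutions tending to $o$, and Lemma \ref{lem:hit} applies.

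\emph{Case 2: no lattice is admissible.} We use Lemma \ref{lem:hit} with $\Lambda=0$. Put $L=\im\alpha$, and choose constant fields $\xi_i$ such that the $\alpha\xi_i$ form a real basis of $L$ at $o$. By Proposition \ref{prop:none}, there are sections $\eta_j$ of $\ker\alpha$ over $\Omega_0$ such that the $\beta\eta_j$ complete it to a real basis of $\C^n$. Extend them to be independent of $\eps$. Since $\alpha$ is even in $\eps$, we have $dA(\eta_j)=O(\eps^2)$. Thus (i) and (ii) hold, with $Q=(L\cap\R^n)^2$.

Let $M=\{m\in\Z^n\mid m\cdot L=0\}$. The closure of the image of $Q$ in $\T^{2n}$ is the set of $v$ with $v_M=0$. Since $o$ is generic and $L=\im dz$, we have $dz_M=0$ near $o$ in $\Omega_0$. Hence $z_M=f(\tau)$ near $p$, for a holomorphic map $f$. The vector $y=f(x)$ is real, because $\Ima z\in L$. Its coordinates together with $1$ and $x$ are linearly independent over $\Q$, because $p$ is general.

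Apply Lemma \ref{lem:gamma} so that $(d_ky,c_ky)\to B_M(o)$ modulo integers. Put $o_k=(a_k/c_k,d_k/c_k,1/c_k,q)$. At $o_k$ we have
\[
c_k(\tau-x)=a_k-c_kx+O(1/c_k)\to0.
\]
It follows that $(c_k\sigma+d_k)(z_M-y)\to0$, that is, $c_kA_M(o_k)-(d_ky,c_ky)\to0$. So $\Phi_M(o_k)\to0$ modulo integers. A subsequence satisfies (iii), and Lemma \ref{lem:hit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V^\circ$ be the Zariski open set of smooth points at which $\tau$ is a submersion. Solutions give points of $V$ on the graph of $\pi$. By Proposition \ref{prop:limit}, the Euclidean closure of these points contains $R=V^\circ\cap\{\Ima\tau=0\}$. Since $\tau(V^\circ)$ is cofinite in $\C$, the set $R$ is a non-empty real hypersurface, and so it is Zariski dense.

Through any point of $V$ with real $\tau$ there is a holomorphic disc on which $\tau$ is non-constant and which lies in $V^\circ$ away from its centre. The real locus of $\tau$ on the disc accumulates at the centre. Hence that point lies in the closure of $R$.
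\end{proof}

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Put $V=X\times W$. The hypothesis for $\Lambda=0$ shows that $\lambda$ is non-constant on $W$, so $V$ is free. Let $\Lambda$ have rank $r$, and let $X_\Lambda$ be the Zariski closure of the image of $X$ under $(\tau,z_\Lambda)$. Then $V_\Lambda=X_\Lambda\times W_\Lambda$ and $\dim X_\Lambda\geq1$.

If $\dim W_\Lambda=r+1$, then $\dim V_\Lambda\geq r+2$. Otherwise $\dim W_\Lambda=\dim W$, and
\[
\dim V_\Lambda\geq\dim X-(n-r)+\dim W\geq r+1.
\]
Equality forces the general fibre of $X\to X_\Lambda$ to be a whole translate of $\Lambda^\perp$. In that case $m\cdot z$ is transcendental over $\C(V_\Lambda)$ for every $m\notin\Lambda$. Thus $V$ is broad and relatively free.

Choose $p\in X$ with real $\tau$. By Theorem \ref{thm:main}, for each $w\in W$ the point $(p,w)$ is a limit of points $(p_k,\pi(p_k))\in X\times W$. Hence $\pi(p_k)\to w$.
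\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $V$ be the hypersurface, so that $\dim V=n+1$. By freeness, $\tau$ is non-constant on $C$. For a lattice $\Lambda$ of rank $r$, each fibre of $(\tau,z_\Lambda,w_\Lambda)$ on $C\times\E^n$ is therefore a finite union of sets $\{(\tau,z)\}\times F$, where $F$ is a fibre of $\E^n\to\E^r$. Such an $F$ is irreducible of dimension $n-r$. It follows that $V$ is broad.

Choose $\Lambda$ of minimal rank $r$ with $\dim V_\Lambda=r+1$. Then $V_\Lambda$ is free and perfectly broad. By Corollary \ref{cor:perfect}, infinitely many points of the image of $V$ in $V_\Lambda$ lie on the graph of $\pi$. The fibre of $V$ over each of them has dimension at least $n-r$, so it contains one of the sets $\{(\tau,z)\}\times F$. Since $F$ is the fibre over $\pi(\tau,z_\Lambda)$, it contains $\pi(\tau,z)$. Thus $(\tau,z,\pi(\tau,z))\in V$.
\end{proof}

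\end{document}
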